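\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}
\def\bG{\mathbf{G}_{\mathbf{V}}}
\def\bE{\mathbf{E}_{\mathbf{V},\Omega}}
\def\bi{\mathbf{i}}
\def\ba{\mathbf{a}}
\def\bc{\mathbf{c}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\CC{\mathrm{CC}}
\def\BM{\mathrm{BM}}
\def\gr{\mathrm{gr}}
\def\tF{\tilde{\mathcal{F}}}

\begin{document}

\title[Flag polytopes and characteristic cycles]{Flag polytopes, characteristic cycles of Lusztig sheaves and the Borel--Moore homology of quiver varieties}
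\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Lan showed that characteristic cycles carry the canonical basis to a basis of the top Borel--Moore homology of Nakajima's quiver and tensor product varieties, and that the transition matrix to the fundamental classes is unitriangular for a lexicographic order. We prove, in every symmetric Kac--Moody type, that this matrix is unitriangular for the simultaneous inclusion of all flag polytopes of general modules over the preprojective algebra. The isomorphism therefore restricts to every locus defined by inequalities on these polytopes. We also determine the singular support exactly for every flag type in a Lusztig cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\mathfrak{g}$ be a symmetric Kac--Moody algebra, and let $Q=(I,H,\Omega)$ be a quiver without oriented cycles attached to its Cartan matrix. For an $I$-graded space $\bV$, Lusztig's nilpotent variety $\Lambda_{\bV}$ consists of the nilpotent module structures on $\bV$ over the preprojective algebra $A$ of $Q$. Its irreducible components $Z$ index the simple Lusztig sheaves $L_Z$, which form the canonical basis of a weight space of $\mathbf{U}_v^-(\mathfrak{g})$. The characteristic cycles of these sheaves have the form
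\begin{equation}\label{eq:c}
\CC(L_Z)=\sum_{Z'}c_{Z,Z'}[Z'],\qquad c_{Z,Z'}\in\mathbb{N}.
\end{equation}
This paper concerns the question of which $c_{Z,Z'}$ are nonzero.

\subsection{Background}

\subsubsection{Canonical bases and fundamental classes}
Kashiwara and Saito \cite{KS} constructed the bijection $Z\mapsto L_Z$, bounded the singular support $SS(L_Z)$ by means of crystal operators, and found a reducible singular support in type $A_5$. Hennecart \cite{H} proved that $\CC$ is an isomorphism of algebras onto the top Borel--Moore homology of the nilpotent varieties.

Fang and Lan \cite[Theorems 1.3 and 1.4]{FL} obtained isomorphisms of ${}_{\Z}\mathbf{U}(\mathfrak{g})$-modules from Lusztig sheaves on framed and two-framed quivers to the top homology of Nakajima's varieties $\mathfrak{L}$ and $\tilde{\mathfrak{Z}}$ \cite{N98,N01}. Their transition matrices are submatrices of $(c_{Z,Z'})$ for the framed quivers. They are unitriangular for the refined string order \cite[Corollaries 1.6 and 1.7]{FL}. That order is lexicographic and depends on an ordering of $I$.

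\subsubsection{Orders defined by polytopes}
Baumann \cite{B} studied the triangularity of bases of canonical type for orders defined by strings and, in finite type, by inclusion of Mirkovi\'c--Vilonen polytopes. In general, a component has a Harder--Narasimhan polytope \cite{BKT}, and a canonical basis element has a KLR polytope \cite{TW}. The two were known to agree in finite and affine type. For cluster algebras, Qin \cite{Q} controls transition matrices by the dominance orders of all seeds. Recently Varagnolo and Vasserot \cite{VV26} used characteristic cycles to obtain unitriangular bases for categories $\mathcal{O}$ of Coulomb branches.

\subsection{The results of the present paper}
Let $\bi=(i_1,\dots,i_m)$ be any word in $I$, reduced or not. An \emph{$\bi$-flag} of $M\in\Lambda_{\bV}$ is a sequence of submodules $0=M_0\subseteq\dots\subseteq M_m=M$ such that $M_k/M_{k-1}$ is concentrated at the vertex $i_k$. Its \emph{type} is $\ba=(\dim M_k/M_{k-1})_k\in\mathbb{N}^m$. Let $\Lambda_{\bi,\ba}\subseteq\Lambda_{\bV}$ be the closed set of modules having such a flag. Let $L_{\bi,\ba}$ be Lusztig's complex representing $F_{i_m}^{(a_m)}\cdots F_{i_1}^{(a_1)}$.

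The \emph{flag polytope} $P_{\bi}(M)\subseteq\mathbb{R}^m$ is the convex hull of the types of the $\bi$-flags of $M$. It may be empty. We write $P_{\bi}(Z)$ for its value at a general point of $Z$. For modules or components, we put
$$Z\preceq Z'\iff P_{\bi}(Z)\subseteq P_{\bi}(Z')\text{ for every word }\bi .$$
Finally, we set
$$\Lambda(Z)=\bigcap_{\bi}\ \bigcap_{\ba\text{ a vertex of }P_{\bi}(Z)}\Lambda_{\bi,\ba}.$$

\begin{theorem}\label{main}
Let $Z$ be an irreducible component of $\Lambda_{\bV}$.
\begin{itemize}
\item[(a)] For every word $\bi$, the polytope $P_{\bi}(Z)$ is the convex hull of those $\ba$ for which a shift of $L_Z$ is a direct summand of $L_{\bi,\ba}$.
\item[(b)] We have $SS(L_Z)\subseteq\Lambda(Z)$.
\item[(c)] The relation $\preceq$ is a partial order on the components, and
$$\CC(L_Z)=[Z]+\sum_{Z\prec Z'}c_{Z,Z'}[Z'].$$
\end{itemize}
\end{theorem}

Part (a) computes the Newton polytope of every dual canonical basis element on every product of Chevalley one-parameter subgroups. String orders only compare the lexicographically extreme vertices of the flag polytopes (Remark \ref{rem:string}), whereas (b) and (c) use all vertices.

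Call a closed subset $D\subseteq\Lambda_{\bV}$ \emph{saturated} if $M\in D$ and $M\preceq M'$ imply $M'\in D$. Let $\mathcal{K}(D)$ be the free abelian group on the simple Lusztig sheaves with singular support in $D$. Put $d=\dim\Lambda_{\bV}$.

\begin{theorem}\label{loc}
For any saturated subsets $D'\subseteq D$, characteristic cycles induce an isomorphism
$$\mathcal{K}(D)/\mathcal{K}(D')\longrightarrow\mathbf{H}^{\BM}_{2d}(D\setminus D',\Z).$$
Its matrix is nonnegative and unitriangular for $\preceq$.
\end{theorem}

Quiver varieties and tensor product varieties come from particular choices of $D$ and $D'$. The notation in the next statement is explained in Section \ref{ss:tensor}.

\begin{corollary}\label{tensor}
For any number $\ell\geqslant1$ of factors, characteristic cycles induce an isomorphism
$$\mathcal{L}(\nu,\omega^1,\dots,\omega^\ell)\longrightarrow\mathbf{H}^{\BM}_{\mathrm{top}}(\tilde{\mathfrak{Z}},\Z)$$
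whose matrix is nonnegative and unitriangular for the order $\preceq$ of the $\ell$-framed quiver. In particular, Corollaries 1.6 and 1.7 of \cite{FL} hold with $\preceq$ in place of the refined string order.
\end{corollary}

Let $\mathrm{Pol}(Z)$ be the Harder--Narasimhan polytope of $Z$, that is, the convex hull of the dimension vectors of the submodules of a general $M\in Z$.

\begin{corollary}\label{hom}
\begin{itemize}
\item[(a)] The polytope $\mathrm{Pol}(Z)$ is the convex hull of the partial sums $\sum_{k\leqslant s}a_ki_k$, where $(\bi,\ba)$ runs over the pairs such that a shift of $L_Z$ is a summand of $L_{\bi,\ba}$. If $c_{Z,Z'}\neq0$, then $\mathrm{Pol}(Z)\subseteq\mathrm{Pol}(Z')$.
\item[(b)] Let $R$ be a nilpotent module with $\Ext^1_A(R,R)=0$. If $M\in Z$ is general and $M'\in SS(L_Z)$, then
$$\dim\Hom_A(R,M)\leqslant\dim\Hom_A(R,M'),\qquad\dim\Hom_A(M,R)\leqslant\dim\Hom_A(M',R).$$
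\end{itemize}
\end{corollary}

By \cite{VV11}, part (a) identifies the undecorated KLR polytopes in characteristic zero with the Harder--Narasimhan polytopes in every symmetric type.

The bound in Theorem \ref{main}(b) is attained on a large family. Let $m_{ij}$ be the number of edges between $i$ and $j$. We call $(\bi,\ba)$ \emph{dominant} if all $a_k$ are positive and
\begin{equation}\label{eq:dom}
a_k+a_l\leqslant\sum_{k<s<l}m_{i_ki_s}a_s
\end{equation}
whenever $k<l$ are consecutive occurrences of the same letter. These are the inequalities of Lusztig's cones \cite{L93}.

\begin{theorem}\label{exact}
If $(\bi,\ba)$ is dominant, there is a unique component $Z$ such that
$$SS(L_Z)=\Lambda(Z)=\Lambda_{\bi,\ba}.$$
Thus $c_{Z,Z'}\neq0$ if and only if a general module of $Z'$ has an $\bi$-flag of type $\ba$.
\end{theorem}

We do not obtain an exact criterion for all $Z$. Example \ref{ex} shows that $Z\prec Z'$ does not imply $c_{Z,Z'}\neq0$. Whether $Z'\subseteq\Lambda(Z)$ always implies $c_{Z,Z'}\neq0$ is left open.

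The main step is Proposition \ref{sep}: a generic linear function is maximized at different points on the flag polytopes of different components. This is an analogue of the valuative independence of theta functions \cite{CMMM}. Our proof compactifies the space of modules with a maximizing flag. It then applies Mukai's Chern class argument for connectedness \cite{Mu,KLS} to a graded form of Nakajima's complex \cite{N98}. The uniqueness of maximizing subobjects, and the expression of dimensions of Hom spaces as maxima of linear functions, go back to \cite{BKT,F1,F2}. Theorem \ref{exact} uses Saito's Hodge modules, in the spirit of tautological systems \cite{LSY}.

\subsection{The structure of the present paper}
Section 2 collects the known facts that we use. Section 3 proves Proposition \ref{sep}. Section 4 deduces Theorems \ref{main} and \ref{loc} and the two corollaries. Section 5 proves Theorem \ref{exact}.

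\subsection*{Convention}
Varieties and vector spaces are over $\C$. Flags are increasing, so our words are those of \cite{L91,FL} read backwards. A simple perverse sheaf \emph{occurs} in a semisimple complex if one of its shifts is a direct summand. Characteristic cycles of perverse sheaves are normalized to be effective. We write $\nu$ for the dimension vector of $\bV$, and assume $\nu\neq0$.

\section{Preliminaries}

\subsection{The nilpotent variety}
An arrow $h\in H$ has source $h'$, target $h''$ and reverse $\bar h$. We number $I=\{1,\dots,n\}$ so that $h'>h''$ for $h\in\Omega$. Put $\varepsilon(h)=1$ for $h\in\Omega$ and $\varepsilon(h)=-1$ for $h\in\bar\Omega$. An $A$-module structure on $\bV$ is a point $x$ of $\mathbf{E}_{\bV,H}=T^*\bE$ at which
$$\mu(x)=\Big(\sum_{h''=i}\varepsilon(h)x_hx_{\bar h}\Big)_{i\in I}$$
vanishes. The variety $\Lambda_{\bV}$ has pure dimension $d=\dim\bE$ \cite[\S12]{L91}. The group $\bG=\prod_i\mathrm{GL}(\bV_i)$ acts on all these spaces.

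There are only finitely many distinct sets $\Lambda_{\bi,\ba}$ in $\Lambda_{\bV}$, since zero entries of $\ba$ may be deleted. For a component $Z$, let $Z^\circ$ be the complement in $Z$ of the other components and of those $\Lambda_{\bi,\ba}$ which do not contain $Z$. This is a dense open subset of $Z$, and all its points have the same flag types for all words. We use it as the set of general points.

\subsection{Lusztig sheaves and their characteristic cycles}
Let $\tF=\tF_{\bi,\ba}$ be the variety of pairs consisting of a point of $\bE$ and an $\bi$-flag of type $\ba$ stable under it. It is a vector bundle over a flag variety $\bG/P$. The projection $\pi:\tF\to\bE$ is projective, and $L_{\bi,\ba}=\pi_*\C[\dim\tF]$ is semisimple. The simple Lusztig sheaves are the simple perverse sheaves occurring in these complexes. We use the following two results.

\begin{theorem}[{\cite[\S13]{L91}}]\label{lus}
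We have $SS(L_{\bi,\ba})\subseteq\Lambda_{\bi,\ba}$. The singular support of a simple Lusztig sheaf is a union of components of $\Lambda_{\bV}$.
\end{theorem}

\begin{theorem}[{\cite[\S\S5--6]{KS}}]\label{ks}
The components of all the $\Lambda_{\bV}$ form the crystal $B(\infty)$. Here $\epsilon_i^*(Z)$ is the dimension of the socle at $i$ of a general module of $Z$, and the maximal power of $\tilde e_i^*$ corresponds to taking the quotient by this socle. The resulting bijection $Z\mapsto L_Z$ onto the simple Lusztig sheaves satisfies $Z\subseteq SS(L_Z)$.
\end{theorem}

The codifferential of $\pi$ is a section $s$ of the pullback of $T^*\tF$ to $\tF\times\bE^*$. Let $\tilde\Lambda$ be its zero scheme and $p:\tilde\Lambda\to T^*\bE$ the projection. Let $F\subseteq\mathbf{E}_{\bV,H}$ be the subspace preserving the flag fixed by $P$, and let $\mathfrak{u}$ be the nilradical of $\mathrm{Lie}\,P$. The component of $s$ along the fibres of $\tF\to\bG/P$ vanishes transversally, exactly where the covector preserves the flag. The remaining component is $\mu:F\to\mathfrak{u}$. Hence
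$$\tilde\Lambda=\bG\times^P\{x\in F\mid\mu(x)=0\},\qquad p(\tilde\Lambda)=\Lambda_{\bi,\ba}.$$

\begin{lemma}\label{one}
Suppose that each point of $Z^\circ$ has exactly one $\bi$-flag of type $\ba$, and that $\mu:F\to\mathfrak{u}$ is a submersion at the corresponding points of $F$. Then $[Z]$ has coefficient $1$ in $\CC(L_{\bi,\ba})$.
\end{lemma}

\begin{proof}
By the formula for proper direct images (\cite[Proposition 9.4.2]{KSch}, see also \cite[\S2]{H}), $\CC(L_{\bi,\ba})$ is the image under $p$ of the localized top Chern class of $s$. Over $Z^\circ$ the section $s$ is transverse and $p$ is bijective, hence birational.
\end{proof}

\section{Optimal flags and irreducible components}

\subsection{Optimal flags}\label{ss:opt}
Let $\bc=(1,\dots,n)$, and fix $r\geqslant\dim\bV$. Then every $M\in\Lambda_{\bV}$ has a $\bc^r$-flag. Any word $\bi$ is a subword of $\bc^r$ for large $r$. The $\bi$-flags are then the $\bc^r$-flags whose type vanishes at the remaining positions. So $P_{\bi}(M)$ is a face of $P_{\bc^r}(M)$, possibly empty, and each of its vertices is a vertex of $P_{\bc^r}(M)$.

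In this section a \emph{flag} means a $\bc^r$-flag. Put $\delta(h)=0$ for $h\in\Omega$ and $\delta(h)=1$ for $h\in\bar\Omega$. By our numbering of $I$, a flag is the same as a sequence of $I$-graded subspaces
\begin{equation}\label{eq:flag}
0=N_0\subseteq N_1\subseteq\dots\subseteq N_r=M,\qquad x_h(N_p)\subseteq N_{p-\delta(h)}\quad(h\in H).
\end{equation}
We write $N_p^i$ for the component at the vertex $i$. The type has entries $a_p^i=\dim N_p^i/N_{p-1}^i$.

Choose integers $\theta_p^i$ for $1\leqslant p<r$ and $i\in I$, and put
$$\theta(N)=\sum_{p<r}\sum_i\theta_p^i\dim N_p^i.$$
We always assume that $\theta$ is \emph{generic}: $\sum\theta_p^ie_p^i\neq0$ for every nonzero integer vector $e$ with $|e_p^i|\leqslant\nu_i$. A flag of $M$ is \emph{optimal} if it maximizes $\theta$ among the flags of $M$.

\begin{lemma}\label{unique}
Every $M\in\Lambda_{\bV}$ has a unique optimal flag. Every vertex of $P_{\bc^r}(M)$ is the type of the optimal flag for some generic $\theta$.
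\end{lemma}

\begin{proof}
If $N$ and $N'$ are flags, so are their termwise sum and intersection, and
$$\theta(N+N')+\theta(N\cap N')=\theta(N)+\theta(N').$$
If both are optimal, then $N\cap N'$ is optimal. By genericity it has the same dimensions as $N$ and $N'$, so $N=N'$.

For fixed $\nu$, the numbers $\dim N^i_p$ with $p<r$ are affine coordinates on the types. A given vertex is the unique maximum of every linear function in a nonempty open cone, and this cone contains a generic integer point.
\end{proof}

Let $\ba_\theta(Z)$ be the type of the optimal flag of a point of $Z^\circ$.

\begin{proposition}\label{sep}
If $\ba_\theta(Z)=\ba_\theta(Z')$, then $Z=Z'$.
\end{proposition}

The rest of the section proves this proposition.

\subsection{Chains}
Grade the algebra $A[t]$ by $\deg t=1$ and $\deg h=-\delta(h)$.

\begin{definition}
A \emph{chain} is a graded $A[t]$-module $N=\bigoplus_pN_p$ with finite-dimensional pieces, such that $N_p=0$ for $p\leqslant0$ and $t:N_p\to N_{p+1}$ is bijective for $p\geqslant r$. Its direct limit $N_\infty\cong N_r$ along $t$ is an $A$-module. The chain is \emph{torsion} if $N_\infty=0$.
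\end{definition}

Homomorphisms of chains have degree zero. Their kernels, images and cokernels are chains, and $\theta$ is additive in exact sequences. By \eqref{eq:flag}, the flags of $M$ are the chains $Y$ on which $t$ is injective, together with an identification $Y_\infty=M$. For such a $Y$, the $\C[t]$-module $Y^i$ is free, with $a_p^i$ generators in degree $p$. We put $U_Y=Y[t^{-1}]/Y$, so that $(U_Y)_p=M/Y_p$ for all $p\in\Z$.

Let $Y$ be a flag, with arrows $x'_h$, and let $N$ be a graded $A[t]$-module with finite-dimensional pieces, with arrows $x_h$. Write $\Hom^k$ for the $\C[t]$-linear maps of degree $k$. We define a complex $C(Y,N)$, in degrees $0,1,2$, by
$$\bigoplus_{i}\Hom^0(Y^i,N^i)\xrightarrow{\ d^0\ }\bigoplus_{h\in H}\Hom^{-\delta(h)}(Y^{h'},N^{h''})\xrightarrow{\ d^1\ }\bigoplus_i\Hom^{-1}(Y^i,N^i),$$
$$(d^0\phi)_h=x_h\phi-\phi x'_h,\qquad(d^1\psi)_i=\sum_{h''=i}\varepsilon(h)(x_h\psi_{\bar h}+\psi_hx'_{\bar h}).$$
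The preprojective relations give $d^1d^0=0$. A choice of generators of $Y$ gives
\begin{equation}\label{eq:free}
\Hom^{-k}(Y^i,N^j)\cong\bigoplus_p(N^j_{p-k})^{\oplus a^i_p}.
\end{equation}
In particular $C(Y,N)$ is exact in $N$. We denote its cohomology by $H^k(Y,N)$. Clearly $H^0(Y,N)=\Hom(Y,N)$.

\begin{lemma}\label{dual}
We have $H^2(Y,N)^*\cong\Hom(N,U_Y)$. If $N$ is a chain, the image of any homomorphism $N\to U_Y$ is $Y'/Y$ for a flag $Y'\supseteq Y$ of $Y_\infty$.
\end{lemma}

\begin{proof}
A $\C[t]$-linear map $Y^i\to U_Y^i$ has a trace in $\C[t^{\pm1}]/\C[t]$. Taking the coefficient of $t^{-1}$ in $\mathrm{tr}(\eta\psi)$ defines a pairing
$$\Hom^{k-1}(N^j,U_Y^i)\times\Hom^{-k}(Y^i,N^j)\to\C .$$
It is perfect, since a generator of $Y^i$ of degree $p$ contributes $N^j_{p-k}$ to the second factor and its dual to the first.

Thus the dual of $C^2(Y,N)$ is $\bigoplus_i\Hom^0(N^i,U_Y^i)$. For $\eta$ in this space, cyclicity of the trace gives
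$$\mathrm{tr}(\eta\,d^1\psi)=\sum_h\varepsilon(h)\,\mathrm{tr}\big((\eta x_h-x'_h\eta)\psi_{\bar h}\big).$$
So $\eta$ annihilates the image of $d^1$ exactly when it is $A$-linear.

If $N$ is a chain, the image of $\eta$ vanishes in degrees $\leqslant0$. Its preimage $Y'$ in $Y[t^{-1}]$ therefore satisfies \eqref{eq:flag}.
\end{proof}

Call a chain \emph{$\theta$-stable} if $\theta<0$ on each of its nonzero torsion subchains and $\theta>0$ on each of its nonzero torsion quotients.

\begin{lemma}\label{van}
Let $Y$ be an optimal flag and $N$ a $\theta$-stable chain.
\begin{itemize}
\item[(a)] The chain $Y$ is $\theta$-stable.
\item[(b)] A homomorphism $\phi:Y\to N$ with $\phi_\infty=0$ is zero.
\item[(c)] We have $H^2(Y,N)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The chain $Y$ has no nonzero torsion subchain. A nonzero torsion quotient is $Y/Y'$ for a smaller flag $Y'$, so it has $\theta>0$ by Lemma \ref{unique}. This proves (a).

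In (b), the image of $\phi$ is both a torsion quotient of $Y$ and a torsion subchain of $N$. It is therefore zero.

For (c), a nonzero map $N\to U_Y$ would have image $Y'/Y$ for a larger flag $Y'$. This is a torsion quotient of $N$ with $\theta<0$, which is impossible. Now apply Lemma \ref{dual}.
\end{proof}

\subsection{A compactification}
Fix a flag type $\ba$ for $\bV$. Consider pairs $(N,y)$, where $N$ is a chain with the same dimensions as a flag of type $\ba$, and $y:N_\infty\to\bV$ is an $I$-graded linear map. Call the pair \emph{stable} if $N$ is $\theta$-stable and $\ker y$ contains no nonzero $A$-submodule.

\begin{lemma}\label{moduli}
The isomorphism classes of stable pairs are the points of a quasi-projective variety $\mathcal{M}$ carrying a universal family. Let $\mathcal{M}^{\mathrm{fl}}\subseteq\mathcal{M}$ be the locus where $t$ is injective and $N_\infty$ is nilpotent. Then the closure of $\mathcal{M}^{\mathrm{fl}}$ is projective.
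\end{lemma}

\begin{proof}
A chain is determined by $N_1,\dots,N_r$ and the maps between them. So pairs are representations of a finite quiver with relations. Its vertices are the $(p,i)$ with $1\leqslant p\leqslant r$, and a sink $\star$ of dimension one. Its arrows are those given by $t$ and the $x_h$, together with $\nu_i$ arrows $(r,i)\to\star$ recording $y$.

Fix an integer $K>\sum|\theta^i_p|\nu_i$. Give $(p,i)$ the weight $\theta_p^i$ if $p<r$, and the weight $K$ if $p=r$. Give $\star$ the weight which makes the total weight zero. A subquotient chain which is not torsion has positive weight. A nonzero torsion subquotient has weight $\theta\neq0$.

A subrepresentation not containing $\star$ is a subchain $N'$ with $y(N'_\infty)=0$. Every submodule of $N_\infty$ is of the form $N'_\infty$, as one sees by taking its preimages in the $N_p$. So the nonzero subrepresentations not containing $\star$ all have negative weight if and only if the conditions on $\ker y$ and on torsion subchains hold.

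The quotients by subrepresentations containing $\star$ are the quotient chains of $N$. The nonzero ones all have positive weight if and only if the condition on torsion quotients holds.

Hence stability of pairs is stability in the sense of King \cite{K}, and it coincides with semistability. King's construction gives $\mathcal{M}$, which is projective over the affine quotient. Since $\star$ has dimension one, the universal family exists.

The invariant functions are generated by the traces of oriented cycles \cite{LP}. No cycle passes through $\star$, and every nontrivial cycle contains some $x_h$. On $\mathcal{M}^{\mathrm{fl}}$ such a cycle acts as the restriction of a nontrivial path acting on the nilpotent module $N_\infty$, so its trace is zero. Thus $\mathcal{M}^{\mathrm{fl}}$ lies in a single fibre over the affine quotient.
\end{proof}

Suppose that the optimal flag $Y$ of $M\in\Lambda_{\bV}$ has type $\ba$. By Lemma \ref{van}(a), the pair $(Y,\mathrm{id}_{\bV})$ defines a point $[M]\in\mathcal{M}^{\mathrm{fl}}$.

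\begin{lemma}\label{bundle}
For each such $M$, there is a vector bundle $\mathcal{E}_M$ of rank $d$ on $\mathcal{M}$ with a section whose zero set is $\{[M]\}$. The Chern classes of $\mathcal{E}_M$ do not depend on $M$.
\end{lemma}

\begin{proof}
For $(N,y)\in\mathcal{M}$, consider the complex
\begin{equation}\label{eq:framed}
C^0(Y,N)\xrightarrow{\ \phi\mapsto(d^0\phi,\;y\phi_\infty)\ }C^1(Y,N)\oplus\bigoplus_i\Hom(\bV_i,\bV_i)\xrightarrow{\ (d^1,0)\ }C^2(Y,N).
\end{equation}
By \eqref{eq:free}, it is a complex of vector bundles on $\mathcal{M}$, and the isomorphism classes of its terms depend only on $\ba$.

If $\phi$ is in the kernel of the first map, then the image of $\phi_\infty$ is a submodule of $\ker y$. So $\phi_\infty=0$, and $\phi=0$ by Lemma \ref{van}(b). The second map is surjective by Lemma \ref{van}(c). The middle cohomology is therefore a vector bundle $\mathcal{E}_M$, whose class in $K$-theory is independent of $M$.

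By \eqref{eq:free} we have
\begin{align*}
\dim C^0+\dim C^2&=\sum_i\Big(\sum_{q\leqslant p}a_p^ia_q^i+\sum_{q<p}a_p^ia_q^i\Big)=\sum_i\nu_i^2,\\
\dim C^1&=\sum_{h\in\Omega}\Big(\sum_{q\leqslant p}a_p^{h'}a_q^{h''}+\sum_{q<p}a_p^{h''}a_q^{h'}\Big)=\sum_{h\in\Omega}\nu_{h'}\nu_{h''}=d.
\end{align*}
So $\mathcal{E}_M$ has rank $d$.

The element $(0,\mathrm{id})$ of the middle term of \eqref{eq:framed} defines a section. It vanishes at $(N,y)$ exactly when there is a homomorphism $\phi:Y\to N$ with $y\phi_\infty=\mathrm{id}$. Such a $\phi$ is injective, because $\phi_\infty$ is injective and $t$ is injective on $Y$. By dimensions it is an isomorphism of pairs. Hence the section vanishes only at $[M]$, and it does vanish there.
\end{proof}

\subsection{Proof of Proposition \ref{sep}}
Put $\ba=\ba_\theta(Z)=\ba_\theta(Z')$. On the open subset of $\mathcal{M}$ where $y$ is bijective, transporting the module $N_\infty$ along $y$ defines a morphism $\kappa$ to $\mathbf{E}_{\bV,H}$. Let
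$$X^\circ=\{[M]\mid M\in Z^\circ\}.$$
A module of $Z^\circ$ has only one flag of type $\ba$. So $X^\circ$ is the locally closed subset of $\mathcal{M}$ where $t$ is injective, $y$ is bijective and $\kappa$ takes values in $Z^\circ$. The morphism $\kappa:X^\circ\to Z^\circ$ is bijective, and hence $\dim X^\circ=d$.

Let $X$ be the closure of a $d$-dimensional irreducible component of $X^\circ$. It is projective by Lemma \ref{moduli}. Choose $M\in Z^\circ$ with $[M]\in X$, and choose any $M'\in(Z')^\circ$.

The section of $\mathcal{E}_M$ has exactly one zero on $X$. Hence $\int_Xc_d(\mathcal{E}_M)>0$ \cite[Proposition 14.1]{Fu}. By Lemma \ref{bundle}, we also have $\int_Xc_d(\mathcal{E}_{M'})>0$. The section of $\mathcal{E}_{M'}$ must therefore vanish somewhere on $X$, which means that $[M']\in X$.

Since $\kappa$ is defined at $[M']$ and maps $X^\circ$ into the closed set $Z$, we get $M'=\kappa([M'])\in Z$. But $M'$ lies on no component other than $Z'$. So $Z=Z'$. \qed

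\section{Characteristic cycles and flag polytopes}

\subsection{The main theorems}

\begin{proposition}\label{vertex}
Let $\ba$ be a vertex of $P_{\bi}(Z)$. Then $L_Z$ occurs in $L_{\bi,\ba}$, and it is the only simple sheaf occurring there whose singular support contains $Z$. Moreover $c_{Z,Z}=1$.
\end{proposition}

\begin{proof}
By Section \ref{ss:opt}, we may assume that $\bi=\bc^r$ and $\ba=\ba_\theta(Z)$ for a generic $\theta$. We treat all components simultaneously for this $\theta$.

For a component $S$, let $f(S)$ be the value of $\theta$ on the optimal flag of a point of $S^\circ$, and put $L(S)=L_{\bc^r,\ba_\theta(S)}$. By genericity and Proposition \ref{sep}, the function $f$ is injective. By Theorem \ref{lus},
\begin{equation}\label{eq:tri}
S'\subseteq SS(L(S))\ \Longrightarrow\ f(S')\geqslant f(S).
\end{equation}

A point of $S^\circ$ has only one flag $Y$ of type $\ba_\theta(S)$. The differential of $\mu:F\to\mathfrak{u}$ at this point is the map $d^1$ of $C(Y,Y)$, which is surjective by Lemma \ref{van}. By Lemma \ref{one}, the class $[S]$ has coefficient $1$ in $\CC(L(S))$. So we can choose a component $\sigma(S)$ such that $L_{\sigma(S)}$ occurs in $L(S)$ and $S\subseteq SS(L_{\sigma(S)})$.

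By \eqref{eq:tri}, $S$ is the component of $SS(L_{\sigma(S)})$ on which $f$ is smallest. Hence $\sigma$ is injective, and it is a permutation of the finite set of components. Theorem \ref{ks} gives $\sigma(S)\subseteq SS(L_{\sigma(S)})$, so $f(\sigma(S))\geqslant f(S)$ for all $S$. Summing over $S$ forces equality, and thus $\sigma$ is the identity.

This holds for every possible choice of $\sigma$, which proves the first two assertions. It follows that the coefficient of $[Z]$ in $\CC(L(Z))$, which is $1$, is an integer multiple of $c_{Z,Z}$. Hence $c_{Z,Z}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $L_Z$ occurs in $L_{\bi,\ba}$, then $Z\subseteq SS(L_Z)\subseteq\Lambda_{\bi,\ba}$, so $\ba\in P_{\bi}(Z)$. Conversely, $L_Z$ occurs in $L_{\bi,\ba}$ for every vertex $\ba$ of $P_{\bi}(Z)$, by Proposition \ref{vertex}. This proves (a). Together with Theorem \ref{lus}, it also proves (b).

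Every $M'\in\Lambda(Z)$ satisfies $Z\preceq M'$, so (b) and Proposition \ref{vertex} give the formula in (c). If $Z\preceq Z'\preceq Z$, then $\ba_\theta(Z)=\ba_\theta(Z')$, and $Z=Z'$ by Proposition \ref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
For a saturated set $D$, Theorem \ref{main}(b) shows that $SS(L_Z)\subseteq D$ if and only if $Z\subseteq D$. So both groups in the statement have bases indexed by the components of $\Lambda_{\bV}$ contained in $D$ and not in $D'$. Restricting cycles to $D\setminus D'$ kills $\CC(\mathcal{K}(D'))$. The induced map has the corresponding submatrix of $(c_{Z,Z'})$ as its matrix, and this is unitriangular by Theorem \ref{main}(c).
\end{proof}

\begin{remark}\label{rem:string}
The lexicographically largest type of an $\bi$-flag of $M$ is obtained by taking the socle at $i_1$, then the socle at $i_2$ of the quotient, and so on. For general $M\in Z$, it consists of the string data of $Z$ for the operators $\tilde e_i^*$. Reading types from the other end gives the string data for the operators $\tilde e_i$.

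Hence $Z\preceq Z'$ implies the lexicographic inequalities between the string data of $Z$ and $Z'$ along every word, on both sides. In particular, it implies the relation in the refined string order of \cite{FL}, for every ordering of $I$.
\end{remark}

\subsection{Quiver varieties and tensor product varieties}\label{ss:tensor}
The $\ell$-framed quiver $Q^{(\ell)}$ is obtained from $Q$ by adding copies $I^1,\dots,I^\ell$ of $I$, with an arrow from each $i\in I$ to each of its copies. It has no oriented cycles. Let $\bW^k$ be an $I^k$-graded space of dimension vector $\omega^k$, and let $\bW=\bigoplus_k\bW^k$. Let $\mathbf{w}^k$ be a word listing the vertices of $I^k$ once each, and put
$$\mathbf{j}=(\mathbf{w}^\ell,\bc^{\dim\bV},\mathbf{w}^{\ell-1},\bc^{\dim\bV},\dots,\mathbf{w}^1,\bc^{\dim\bV}).$$
Let $\Pi\subseteq\Lambda_{\bV\oplus\bW}$ be the set of modules having a $\mathbf{j}$-flag. A module is \emph{stable} if it has no nonzero submodule contained in $\bV$. The group $\bG$ acts freely on the stable locus $\Pi^s$.

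The quotient $\tilde{\mathfrak{Z}}=\Pi^s/\bG$ is the tensor product variety, in its description by flags \cite{Ma,N01}. For $\ell=1$ it is Nakajima's Lagrangian $\mathfrak{L}(\nu,\omega^1)$, and for $\ell=2$ it is the variety of \cite[\S5]{FL}.

Let $\mathcal{L}(\nu,\omega^1,\dots,\omega^\ell)$ be the free abelian group on the simple sheaves occurring in the complexes $L_{\mathbf{j},\ba}$, modulo those whose singular support contains no stable point. For $\ell=1,2$, this is the Grothendieck group of the localization in \cite{FL}, specialized at $v=-1$; see \cite[\S6.1]{FL}.

\begin{proof}[Proof of Corollary \ref{tensor}]
The set $\Pi$ is defined by the condition $P_{\mathbf{j}}(M)\neq\emptyset$, so it is saturated. By Theorem \ref{main}(a), the simple sheaves occurring in the $L_{\mathbf{j},\ba}$ are the $L_Z$ with $Z\subseteq\Pi$. They form a basis of $\mathcal{K}(\Pi)$.

A nilpotent module is unstable exactly when its socle is nonzero at some $i\in I$. This says that one of its flag polytopes, for a word starting with $i$, has a point with positive first coordinate. So $\Pi\setminus\Pi^s$ is saturated too.

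Apply Theorem \ref{loc} to $Q^{(\ell)}$ with $D=\Pi$ and $D'=\Pi\setminus\Pi^s$, and identify the components of $\Pi^s$ with those of $\Pi^s/\bG$. For $\ell=1,2$, the resulting map is by definition the one of \cite[\S\S6.3--6.4]{FL}.
\end{proof}

\subsection{Harder--Narasimhan polytopes and Hom spaces}

\begin{proof}[Proof of Corollary \ref{hom}(a)]
If $L_Z$ occurs in $L_{\bi,\ba}$, then $Z\subseteq\Lambda_{\bi,\ba}$. So each partial sum is the dimension vector of a submodule of a general module of $Z$.

Conversely, put $r=2\dim\bV$. Every submodule is the term $N_{\dim\bV}$ of a flag \eqref{eq:flag}. Thus $\mathrm{Pol}(Z)$ is the image of $P_{\bc^r}(Z)$ under a linear map given by a partial sum. Both assertions now follow from Theorem \ref{main}.
\end{proof}

\begin{lemma}\label{rigid}
Let $R$ be nilpotent with $\Ext_A^1(R,R)=0$, and put $r=\dim R+\dim\bV$. There is a linear function $\chi$ such that, for every $M\in\Lambda_{\bV}$, the maximum of $\chi$ on $P_{\bc^r}(M)$ is $\dim\Hom_A(R,M)$.
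\end{lemma}

\begin{proof}
Let $Y$ be the largest $\bc^r$-flag of $R$, namely the sum of all of them, and put $s=\dim R$. Then $Y_s=R$. By Lemma \ref{dual}, $\Hom(N,U_Y)$ and $H^2(Y,N)$ vanish for every chain $N$.

Let $\chi(N)$ be the Euler characteristic of $C(Y,N)$. By \eqref{eq:free}, it is linear in the type of $N$. For any flag $N$ of $M$,
$$\chi(N)\leqslant\dim H^0(Y,N)\leqslant\dim\Hom_A(R,M).$$

It remains to find a flag for which equality holds. The complex $C(Y,Y[t^{-1}])$ is the standard complex with first cohomology $\Ext_A^1(R,R)$; see \cite[Lemma 1]{CB}. So the exact sequence
$$\Hom(Y,U_Y)\to H^1(Y,Y)\to H^1(Y,Y[t^{-1}])$$
gives $H^1(Y,Y)=0$.

A basis of $\Hom_A(R,M)$ defines a map $Y^{\oplus k}\to M[t^{\pm1}]$. Let $T$ be its image. The kernel is a chain, so its $H^2$ vanishes, and hence $H^1(Y,T)=0$. By construction $H^0(Y,T)=\Hom_A(R,M)$.

Extend $T_1\subseteq\dots\subseteq T_s$ to a flag $N$ of $M$ by using a $\bc^{\dim\bV}$-flag of $M/T_s$. Since $Y$ is generated in degrees $\leqslant s$, we have $C(Y,N)=C(Y,T)$. Thus $\chi(N)=\dim\Hom_A(R,M)$.
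\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}(b)]
We have $M\preceq M'$ by Theorem \ref{main}(b), so Lemma \ref{rigid} gives the first inequality. Linear duality of $A$-modules reverses words and types, so it preserves $\preceq$. Applying the first inequality to the dual modules gives the second.
\end{proof}

\section{Singular supports for dominant flag types}

Throughout this section $(\bi,\ba)$ is dominant. In particular, adjacent letters of $\bi$ are distinct. The case $|I|=1$ is trivial, and we exclude it.

\subsection{The component attached to a dominant type}
Statements like the next lemma appear in \cite{CMM} and \cite{VV26} in finite type.

\begin{lemma}\label{domvertex}
There is a component $Z$ such that $\ba$ is a vertex of $P_{\bi}(Z)$.
\end{lemma}

\begin{proof}
Extend $\bi$ to an infinite word in which adjacent letters are distinct and every letter occurs infinitely often. The Kashiwara embedding sends an element of $B(\infty)$ to its string data $(b_1,b_2,\dots)$ along this word, for the operators $\tilde e_i^*$. Let $(c_{ij})$ be the Cartan matrix. In these coordinates, $\tilde f_i$ adds $1$ to $b_k$, where $k$ is the first position with $i_k=i$ at which
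$$\sigma_k=b_k+\sum_{s>k}c_{i\,i_s}b_s$$
is maximal among the positions carrying the letter $i$ \cite[\S2]{NZ}.

Suppose that $(a_1,\dots,a_{l-1},b,0,\dots)$ is in the image, where $0\leqslant b<a_l$, and put $i=i_l$. At later positions $k$ with $i_k=i$, we have $\sigma_k=0\leqslant\sigma_l$. For consecutive occurrences $k<k'\leqslant l$ of $i$,
$$\sigma_k-\sigma_{k'}=b_k+b_{k'}-\sum_{k<s<k'}m_{i\,i_s}b_s\leqslant0$$
by \eqref{eq:dom}, and the inequality is strict if $k'=l$. So $\tilde f_i$ increases the $l$-th coordinate.

By induction, $(\ba,0,\dots)$ is the string datum of a component $Z$. By Theorem \ref{ks} and Remark \ref{rem:string}, $\ba$ is the lexicographically largest type of an $\bi$-flag of a general module of $Z$. It is therefore a vertex.
\end{proof}

\subsection{The lowest Hodge piece}
Write $\omega$ for the canonical bundle of $\tF=\tF_{\bi,\ba}$. The group $\bG\times\C^*$ acts on $\tF$ and $\bE$, with $\C^*$ scaling $\bE$.

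\begin{lemma}\label{bw}
There is a $\C^*$-weight space $\Gamma\subseteq H^0(\tF,\omega)$ which is an irreducible $\bG$-module and generates $\omega$.
\end{lemma}

\begin{proof}
Write $\tF$ as the total space of a vector bundle $\mathcal{V}$ on $\bG/P$. Then $\omega$ is the pullback of $\mathcal{N}=\omega_{\bG/P}\otimes\det\mathcal{V}^*$. Moreover,
$$H^0(\tF,\omega)=\bigoplus_{k\geqslant0}H^0(\bG/P,\mathcal{N}\otimes\mathrm{Sym}^k\mathcal{V}^*)$$
is the decomposition into $\C^*$-weight spaces. Let $\Gamma$ be the summand with $k=0$.

Let $\mathcal{G}_k$ be the $k$-th subquotient of the tautological flag. The tangent bundle of $\bG/P$ is filtered by the bundles $\Hom(\mathcal{G}_k,\mathcal{G}_s)$ with $k<s$ and $i_k=i_s$. The bundle $\mathcal{V}$ is filtered by the bundles $\Hom(\mathcal{G}_k,\mathcal{G}_s)$ with $s<k$, one for each arrow $i_k\to i_s$ in $\Omega$. Let $q_{ij}$ be the number of arrows $i\to j$ in $\Omega$. Then $\mathcal{N}=\bigotimes_k(\det\mathcal{G}_k)^{\lambda_k}$, where
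$$\lambda_k=\sum_{s>k,\ i_s=i_k}a_s-\sum_{s<k,\ i_s=i_k}a_s+\sum_{s<k}q_{i_ki_s}a_s-\sum_{s>k}q_{i_si_k}a_s .$$
For consecutive occurrences $k<l$ of a letter, \eqref{eq:dom} gives
$$\lambda_l-\lambda_k=-a_k-a_l+\sum_{k<s<l}m_{i_ki_s}a_s\geqslant0 .$$
So $\mathcal{N}$ is dominant. By the Borel--Weil theorem, $\Gamma$ is irreducible and generates $\mathcal{N}$.
\end{proof}

\begin{proposition}\label{hodge}
Some simple perverse sheaf occurring in $L_{\bi,\ba}$ has singular support equal to $\Lambda_{\bi,\ba}$.
\end{proposition}

\begin{proof}
Let $\mathcal{H}=\mathcal{H}^0\pi_+\omega$ be the right $\mathcal{D}$-module corresponding to ${}^p\mathcal{H}^0(L_{\bi,\ba})$. The direct image $\pi_+\omega$ is $R\pi_*$ of the complex with terms
$$\omega\otimes{\textstyle\bigwedge^j}T\tF\otimes\pi^*\mathcal{D}_{\bE}\qquad\text{in degree }-j.$$
Filter this complex by using operators of order $\leqslant k-j$ in its $k$-th step. The zeroth step is $\omega$. The associated graded complex, viewed on $\tF\times\bE^*$, is the Koszul complex $K^\bullet$ of the section $s$, tensored with $\omega$; see \cite{La}.

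By Saito's direct image theorem \cite[Th\'eor\`eme 5.3.1]{S}, the filtered direct image is strict, and $(\mathcal{H},F_\bullet)$ underlies a polarizable Hodge module. Strictness gives
$$F_{-1}\mathcal{H}=0,\qquad F_0\mathcal{H}=\pi_*\omega,\qquad\gr^F\mathcal{H}=R^0(\pi\times\mathrm{id})_*K^\bullet .$$
The augmentation $K^\bullet\to\omega|_{\tilde\Lambda}$ then induces a map of coherent sheaves on $T^*\bE$,
\begin{equation}\label{eq:aug}
\gr^F\mathcal{H}\longrightarrow p_*(\omega|_{\tilde\Lambda}).
\end{equation}
On the global sections of $F_0\mathcal{H}$, this map is restriction to $\tilde\Lambda$.

Decompose the underlying rational perverse sheaf into isotypic components. This is a decomposition $\mathcal{H}=\bigoplus_\alpha\mathcal{H}_\alpha$ of Hodge modules. Indeed, by the decomposition by strict support \cite{S}, it suffices to check this for a polarizable variation of Hodge structure. The endomorphism algebra of its local system carries a compatible Hodge structure, whose central idempotents have type $(0,0)$ \cite[\S4.2]{D}.

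The connected group $\bG\times\C^*$ preserves each $\mathcal{H}_\alpha$. So the irreducible weight space $\Gamma$ of Lemma \ref{bw} lies in the global sections of $F_0\mathcal{H}_\alpha$ for a single $\alpha$. As $\Gamma$ generates $\omega$, the image of $\gr^F\mathcal{H}_\alpha$ under \eqref{eq:aug} has a nonzero stalk at every point of $p(\tilde\Lambda)=\Lambda_{\bi,\ba}$. The characteristic variety of $\mathcal{H}_\alpha$ therefore contains $\Lambda_{\bi,\ba}$, and equals it by Theorem \ref{lus}.

The complex simple constituents of $\mathcal{H}_\alpha$ are Galois conjugate, so they all have the same singular support. Any one of them has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Take $Z$ as in Lemma \ref{domvertex}. The sheaf given by Proposition \ref{hodge} has $Z$ in its singular support, so it is $L_Z$ by Proposition \ref{vertex}. Since $\ba$ is a vertex of $P_{\bi}(Z)$, we obtain
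$$\Lambda_{\bi,\ba}=SS(L_Z)\subseteq\Lambda(Z)\subseteq\Lambda_{\bi,\ba}.$$
By Theorem \ref{main}(c), $Z$ is the least component of this set for $\preceq$, which proves uniqueness.
\end{proof}

Any pair $(\bi,\ba)$ with positive entries becomes dominant for a framed quiver $Q^{(\ell)}$ once sufficiently large framing blocks are inserted between its letters. So Theorem \ref{exact} gives exact singular supports on tensor product varieties for flags of every shape.

\begin{example}\label{ex}
Let $Q$ have $m\geqslant2$ arrows from the vertex $2$ to the vertex $1$. The pair $\bi=(1,2,1,2)$, $\ba=(1,1,1,1)$ is dominant. Let $Z$ be its component, and let $Z'=\bE$ be the zero section.

By Theorem \ref{exact}, $c_{Z,Z'}\neq0$ exactly when $m$ general maps $\C^2\to\C^2$ send some line into a common line. This holds for $m=2$. It fails for $m\geqslant3$, because then $\dim\tF=3m+2<4m$.

Nevertheless $Z\prec Z'$ for all $m$. To see this, choose distinct $g,h\in\Omega$, and bases $u_1,u_3$ of $\bV_1$ and $u_2,u_4$ of $\bV_2$. Define a module $M$ by
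$$x_gu_4=u_3,\qquad x_{\bar h}u_3=u_2,\qquad x_gu_2=u_1,$$
with all other matrix entries zero. It is uniserial and lies in $\Lambda_{\bi,\ba}=\Lambda(Z)$, so $Z\preceq M$.

For any word, a flag type of $M$ is a sum $e_{k_1}+e_{k_2}+e_{k_3}+e_{k_4}$ of coordinate vectors, where $k_1<k_2<k_3<k_4$ carry the letters $1,2,1,2$. This is the midpoint of $2e_{k_1}+2e_{k_2}$ and $2e_{k_3}+2e_{k_4}$, which are flag types of every point of $Z'$. Hence $M\preceq Z'$, and $Z\preceq Z'$. Finally $Z\neq Z'$, since a general module of $Z$ has a one-dimensional socle at the vertex $1$.

Thus for $m\geqslant3$ the order $\preceq$ allows an entry which is zero, and the finer bound of Theorem \ref{main}(b) detects this.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} P.~Baumann. The canonical basis and the quantum Frobenius morphism. arXiv:1201.0303.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley. Affine Mirkovi\'c--Vilonen polytopes. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 120:113--205, 2014.

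\bibitem{CMM} P.~Caldero, R.~Marsh, and S.~Morier-Genoud. Realisation of Lusztig cones. {\em Represent. Theory}, 8:458--478, 2004.

\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel, and G.~Muller. Valuative independence and cluster theta reciprocity. Preprint, 2025.

\bibitem{CB} W.~Crawley-Boevey. On the exceptional fibres of Kleinian singularities. {\em Amer. J. Math.}, 122:1027--1037, 2000.

\bibitem{D} P.~Deligne. Th\'eorie de Hodge II. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 40:5--57, 1971.

\bibitem{FL} J.~Fang and Y.~Lan. Lusztig sheaves, characteristic cycles and the Borel--Moore homology of Nakajima's quiver varieties. arXiv:2501.12047.

\bibitem{F1} J.~Fei. Combinatorics of $F$-polynomials. {\em Int. Math. Res. Not.}, 2023.

\bibitem{F2} J.~Fei. Tropical $F$-polynomials and general presentations. {\em J. Lond. Math. Soc.}, 107, 2023.

\bibitem{Fu} W.~Fulton. {\em Intersection theory}. Second edition, Springer, 1998.

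\bibitem{H} L.~Hennecart. Geometric realisations of the unipotent enveloping algebra of a quiver. {\em Adv. Math.}, 441:109536, 2024.

\bibitem{KLS} D.~Kaledin, M.~Lehn, and C.~Sorger. Singular symplectic moduli spaces. {\em Invent. Math.}, 164:591--614, 2006.

\bibitem{KS} M.~Kashiwara and Y.~Saito. Geometric construction of crystal bases. {\em Duke Math. J.}, 89:9--36, 1997.

\bibitem{KSch} M.~Kashiwara and P.~Schapira. {\em Sheaves on manifolds}. Springer, 1990.

\bibitem{K} A.~King. Moduli of representations of finite-dimensional algebras. {\em Quart. J. Math. Oxford}, 45:515--530, 1994.

\bibitem{La} G.~Laumon. Sur la cat\'egorie d\'eriv\'ee des $\mathcal{D}$-modules filtr\'es. In {\em Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016, pages 151--237. Springer, 1983.

\bibitem{LP} L.~Le Bruyn and C.~Procesi. Semisimple representations of quivers. {\em Trans. Amer. Math. Soc.}, 317:585--598, 1990.

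\bibitem{LSY} B.~Lian, R.~Song, and S.-T.~Yau. Periodic integrals and tautological systems. {\em J. Eur. Math. Soc.}, 15:1457--1483, 2013.

\bibitem{L91} G.~Lusztig. Quivers, perverse sheaves, and quantized enveloping algebras. {\em J. Amer. Math. Soc.}, 4:365--421, 1991.

\bibitem{L93} G.~Lusztig. Tight monomials in quantized enveloping algebras. In {\em Quantum deformations of algebras and their representations}, Israel Math. Conf. Proc. 7, pages 117--132, 1993.

\bibitem{Ma} A.~Malkin. Tensor product varieties and crystals: the $ADE$ case. {\em Duke Math. J.}, 116:477--524, 2003.

\bibitem{Mu} S.~Mukai. On the moduli space of bundles on $K3$ surfaces I. In {\em Vector bundles on algebraic varieties (Bombay, 1984)}, pages 341--413, 1987.

\bibitem{N98} H.~Nakajima. Quiver varieties and Kac--Moody algebras. {\em Duke Math. J.}, 91:515--560, 1998.

\bibitem{N01} H.~Nakajima. Quiver varieties and tensor products. {\em Invent. Math.}, 146:399--449, 2001.

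\bibitem{NZ} T.~Nakashima and A.~Zelevinsky. Polyhedral realizations of crystal bases for quantized Kac--Moody algebras. {\em Adv. Math.}, 131:253--278, 1997.

\bibitem{Q} F.~Qin. Bases for upper cluster algebras and tropical points. {\em J. Eur. Math. Soc.}, 26, 2024.

\bibitem{S} M.~Saito. Modules de Hodge polarisables. {\em Publ. Res. Inst. Math. Sci.}, 24:849--995, 1988.

\bibitem{TW} P.~Tingley and B.~Webster. Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras. {\em Compos. Math.}, 152:1648--1696, 2016.

\bibitem{VV11} M.~Varagnolo and E.~Vasserot. Canonical bases and KLR-algebras. {\em J. Reine Angew. Math.}, 659:67--100, 2011.

\bibitem{VV26} M.~Varagnolo and E.~Vasserot. The non symmetric Hikita conjecture. arXiv:2611.27331.

\end{thebibliography}
\end{document}
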